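\documentclass[10pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Toric flat families and monomial frames]{Toric flat families, monomial frames, and a short proof of the Kaveh--Manon classification}
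\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh and Manon classified graded, torus equivariant flat families of finite type over a toric variety by valuations with piecewise linear values. We give a short, self-contained proof of their theorem that uses no Gr\"obner theory. On each affine chart, the coordinate ring of the family has a module basis made of monomials in its generators. The valuation, its Khovanskii basis and the fibers are all read off from this basis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We give an elementary proof of the main theorem of Kaveh and Manon's paper \cite{KM}, the classification of toric flat families by piecewise linear valuations. In this introduction we state the theorem, recall the work that surrounds it, and compare our argument with the original one.

The Rees construction turns a filtration of a graded algebra into a $\mathbb{G}_m$-equivariant flat family over the affine line. The special fiber is integral exactly when the filtration comes from a valuation, and this is a standard source of toric degenerations (see \cite{Anderson}). In the theorem of Kaveh and Manon the line is replaced by an arbitrary toric variety, and the integers are replaced by piecewise linear functions on its fan. We derive the theorem from two observations, each of which serves in both directions of the classification.

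\begin{itemize}
\item Over an affine chart, monomials in homogeneous generators that form a basis of a fiber over the closed orbit form a basis of every fiber (Proposition \ref{prop-frame}).
\item Expanding a function in a homogeneous basis shows that the family and the valuation determine each other, and identifies the fibers with associated graded algebras (Propositions \ref{prop-rees} and \ref{prop-fiber}).
\end{itemize}

\subsection{The classification theorem}

Let $\kk$ be an algebraically closed field of any characteristic. Fix dual lattices $N$ and $M$, the torus $T_N = \Spec \kk[M]$, and a finite fan $\Sigma$ in $N_\Q$. The toric variety $Y(\Sigma)$ need not be smooth or complete. We write $x_0$ for the identity of $T_N \subset Y(\Sigma)$, and $\cO_\Sigma$ for the set of integral piecewise linear functions on $|\Sigma|$ together with $\infty$. Fix also a finitely generated graded algebra $A = \bigoplus_{n \geq 0} A_n$ with $A_0 = \kk$.

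\begin{definition} \label{def-family}
A \emph{toric flat family} with general fiber $\Spec(A)$ is a flat affine morphism of finite type $\pi: \cX = \Spec_{Y(\Sigma)}(\cA) \to Y(\Sigma)$ with the following data:
\begin{enumerate}
\item an algebra grading $\cA = \bigoplus_{n \geq 0} \cA_n$ by coherent sheaves;
\item an action of $T_N$ that preserves the grading and makes $\pi$ equivariant;
\item a graded identification of the coordinate ring of $\pi^{-1}(x_0)$ with $A$.
\end{enumerate}
Isomorphisms of families are taken over $Y(\Sigma)$ and respect these data.
\end{definition}

The subject begins with toric vector bundles, which were classified by Kaneyama \cite{Kaneyama} and Klyachko \cite{Klyachko}. Payne \cite{Payne} gives a concise proof of Klyachko's theorem, and Perling \cite{Perling} extends it to equivariant sheaves. Biswas, Dey and Poddar \cite{BDP} use filtered algebras in the same spirit to classify toric principal bundles. More recently, Bossinger, Mohammadi and N\'ajera Ch\'avez \cite{BMN} described the family attached to a maximal Gr\"obner cone by means of standard monomials, and Kaveh and Manon \cite{KM-bundles} treated piecewise linear valuations separately for vector bundles. The only earlier proof of the following theorem that we know is the one in \cite{KM}. The terminology is recalled in Section \ref{sec-background}.

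\begin{theorem}[{Kaveh--Manon \cite[Theorem 1.2]{KM}}] \label{thm-KM}
Isomorphism classes of toric flat families over $Y(\Sigma)$ with general fiber $\Spec(A)$ and with reduced, irreducible fibers are in bijection with the homogeneous valuations $\vv: A \to \cO_\Sigma$ that satisfy the following condition. There is a finite Khovanskii basis $\cB$ of $\vv$ such that, on every cone $\sigma \in \Sigma$, $\vv$ has a linear adapted basis $\BB_\sigma$ whose elements are monomials in $\cB$.
\end{theorem}

The grading of $\cA$ is a standing assumption in \cite{KM}. Homogeneity of $\vv$ is its counterpart, as in \cite[Theorem 3.30]{KM}, and we have written it into the statement (see Example \ref{ex-homogeneous}). Forgetting the identification (3) amounts to taking $\vv$ up to graded automorphisms of $A$.

We prove a more precise statement, which allows arbitrary fibers. Put $A[M] = A \otimes_\kk \kk[M]$. For a cone $\tau$ on which the functions $\vv(f)$ are defined, the \emph{Rees module} of $\vv$ is
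\[
\cR_\tau(\vv) = \bigoplus_{m \in M} \{ f \in A \mid \vv(f) \geq m \text{ on } \tau \}\, \chi^{-m} \ \subset\ A[M].
\]

\begin{theorem}[Families as quasivaluations] \label{thm-main}
Consider the homogeneous quasivaluations $\vv: A \to \cO_\Sigma$ that have a finite Khovanskii basis and, on every cone of $\Sigma$, a linear adapted basis. For each such $\vv$, the schemes $\Spec \cR_\sigma(\vv)$, $\sigma \in \Sigma$, glue to a toric flat family $\cX(\vv)$. The map $\vv \mapsto \cX(\vv)$ is a bijection onto the isomorphism classes of toric flat families with general fiber $\Spec(A)$. Moreover:
\begin{itemize}
\item[(i)] the finite Khovanskii basis $\cB$ and the linear adapted bases $\BB_\sigma$ can be chosen so that each $\BB_\sigma$ consists of monomials in $\cB$;
\item[(ii)] $\vv$ is a valuation if and only if all fibers of $\cX(\vv)$ are reduced and irreducible.
\end{itemize}
\end{theorem}

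By (i) and (ii), restricting this bijection to valuations gives Theorem \ref{thm-KM}.

\subsection{Connection with the proof of Kaveh and Manon}

The proof in \cite{KM} has three stages. The first builds an adjunction between graded modules and prevalued vector spaces, and globalizes it to an equivalence on the category of eversive sheaves \cite[Theorems 3.13 and 3.19]{KM}. The second identifies the fibers of a flat module with associated graded spaces, using Lazard's theorem \cite[Proposition 3.27]{KM}. The third finds the bases $\BB_\sigma$ as standard monomials. It places the image of each cone in a Gr\"obner cone, applies results of \cite{KM-NOK} on weight quasivaluations, and extends monomial orders from one presentation of $A$ to another \cite[Section 4.2]{KM}.

Here the first two stages are replaced by the identity \eqref{eq-expand} and its immediate consequences, and the third by Proposition \ref{prop-frame}. The main simplification is that the monomials need not be standard for any term order. Any monomials that give a basis of one particular fiber will do, so the ideal of relations of $A$ never enters. We use no result of \cite{KM} or \cite{KM-NOK}, nor Klyachko's theorem. The outside input is textbook commutative algebra and the facts about affine toric varieties listed in Section \ref{subsec-toric}. The machinery of \cite{KM} also yields results on non-flat sheaves, diagrams and Cox rings, which we do not address.

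Several ingredients below are borrowed. The proof of Proposition \ref{prop-frame} is Payne's argument \cite[Section 2.2]{Payne} for the splitting of toric vector bundles on affine charts \cite[Proposition 2.1.1]{Klyachko}, with the eigensections chosen to be monomials. Describing a sheaf by weight spaces inside its general fiber is the method of Klyachko and Perling. From \cite{KM} we take the Rees module, the link between free modules and linear adapted bases, and the map $\phi_\rho$ of Proposition \ref{prop-fiber}. The ideas of building $\cB$ from local generators and of testing finite generation on the special fiber are also theirs \cite[Proposition 4.6]{KM}.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $\rho$, a point of $|\Sigma| \subset N_\Q$. Elements of $M$ are viewed as linear functions of $\rho$.
\item $S_\tau$, the span of the characters $\chi^u$ with $u \geq 0$ on the cone $\tau$. This is the usual sign convention, opposite to that of \cite{KM}.
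\item $S_\rho$, the algebra $S_\tau$ for $\tau = \Q_{\geq 0}\rho$.
\item $Y(\sigma) = \Spec S_\sigma$, the affine chart of $\sigma \in \Sigma$.
\item $SR$, the span of the products of elements of $S$ and of $R$ in $A[M]$.
\item $R_{[n]} = R \cap A_n[M]$, the degree $n$ part of $R \subset A[M]$. The words \emph{bigraded} and \emph{bihomogeneous} refer to the decomposition $A[M] = \bigoplus_{n, m} A_n \chi^m$.
\end{itemize}

\section{Background on valuations and toric families} \label{sec-background}

This section recalls the definitions used in \cite{KM} and restates Definition \ref{def-family} in terms of rings.

\subsection{Valuations and Khovanskii bases} \label{subsec-val}

Functions in $\cO_\Sigma$ are added and compared pointwise.

\begin{definition}
A \emph{quasivaluation} is a map $\vv: A \to \cO_\Sigma$ such that $\vv(0) = \infty$, $\vv(c) = 0$ for $c \in \kk \setminus \{0\}$, and
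\[
\vv(f+g) \geq \min\{\vv(f), \vv(g)\}, \qquad \vv(fg) \geq \vv(f) + \vv(g).
\]
It is a \emph{valuation} if the last inequality is always an equality. It is \emph{homogeneous} if $\vv(\sum_n f_n) = \min_n \vv(f_n)$ whenever $f_n \in A_n$. The same terms apply to maps into $\cO_\sigma$, the corresponding set of functions on a single cone $\sigma$.
\end{definition}

\begin{definition}
A vector space basis $\BB$ of $A$ is a \emph{linear adapted basis} of $\vv$ on $\sigma$ if there are $m_b \in M$, $b \in \BB$, such that for all finite sums with $c_b \in \kk$,
\begin{equation} \label{eq-adapted}
\vv\Big(\sum_{b \in \BB} c_b b\Big) = \min\{ m_b \mid c_b \neq 0 \} \quad \text{on } \sigma.
\end{equation}
\end{definition}

All our quasivaluations have such bases, so they are finite on $A \setminus \{0\}$. Put $\vv_\rho(f) = \vv(f)(\rho)$. The \emph{associated graded algebra} at $\rho$ is
\[
\gr_\rho(A) = \bigoplus_{r \in \Q} \{ f \mid \vv_\rho(f) \geq r \} \big/ \{ f \mid \vv_\rho(f) > r \}.
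\]
For $f \neq 0$ we write $\bar{f}$ for the class of $f$ in degree $\vv_\rho(f)$. Then $\bar{f}\bar{g} \neq 0$ exactly when $\vv_\rho(fg) = \vv_\rho(f) + \vv_\rho(g)$. A nonzero $\Q$-graded ring without homogeneous zero divisors is a domain, so
\begin{equation} \label{eq-domain}
\vv \text{ is a valuation} \iff \gr_\rho(A) \text{ is a domain for every } \rho \in |\Sigma|.
\end{equation}

\begin{definition}
A \emph{Khovanskii basis} of $\vv$ is a set $\cB$ of nonzero algebra generators of $A$ such that $\{\bar{b} \mid b \in \cB\}$ generates $\gr_\rho(A)$ for every $\rho \in |\Sigma|$.
\end{definition}

\subsection{Families as subalgebras of $A[M]$} \label{subsec-toric}

We use the following standard facts \cite[Sections 1.2, 1.3 and 3.2]{CLS}. The ring $S_\sigma$ is Noetherian. If $\tau$ is a face of $\sigma$, then $S_\tau$ is obtained from $S_\sigma$ by inverting a character. For $\rho \in \sigma$, let $x_\rho \in Y(\sigma)$ be the point at which $\chi^u \in S_\sigma$ equals $1$ if $\langle \rho, u \rangle = 0$ and equals $0$ otherwise. Every orbit in $Y(\sigma)$ contains some $x_\rho$. If $\rho$ is in the relative interior of $\sigma$, then $x_\rho$ lies in the closure of every orbit in $Y(\sigma)$.

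The action identifies the pullback of a family along the orbit map $t \mapsto t \cdot x_\rho$ with $T_N \times \pi^{-1}(x_\rho)$. Since $\kk$ is algebraically closed, an integral $\kk$-scheme stays integral under field extension. Thus all fibers, over closed points or not, are integral as soon as the fibers over the points $x_\rho$ are.

\begin{definition}
A \emph{model} over $\sigma$ is a bigraded $S_\sigma$-subalgebra $R \subset A[M]$ such that $\kk[M]R = A[M]$ and each $R_{[n]}$ is a finitely generated flat $S_\sigma$-module. Its \emph{fiber} at a point $x \in Y(\sigma)$ with maximal ideal $\mathfrak{m}_x$ is $R|_x = R/\mathfrak{m}_x R$.
\end{definition}

\begin{lemma} \label{lem-models}
Isomorphism classes of toric flat families correspond bijectively to collections $(R_\sigma)_{\sigma \in \Sigma}$ of models, each finitely generated as an $S_\sigma$-algebra, such that
\begin{equation} \label{eq-glue}
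R_\tau = S_\tau R_\sigma \quad \text{whenever $\tau$ is a face of $\sigma$.}
\end{equation}
\end{lemma}

\begin{proof}
Given a family, let $R_\sigma = \Gamma(Y(\sigma), \cA)$. The action gives an isomorphism $T_N \times \Spec(A) \to \pi^{-1}(T_N)$, so $\Gamma(T_N, \cA) = A[M]$. Being flat over $S_\sigma$, the ring $R_\sigma$ embeds in its localization $A[M]$. The grading of $\cA$ and the torus action make it a bigraded subalgebra, and \eqref{eq-glue} expresses the quasi-coherence of $\cA$. An isomorphism of families is the identity on $T_N \times \Spec(A)$, so isomorphic families give the same collection. Conversely, \eqref{eq-glue} identifies $\Spec R_\tau$ with the part of $\Spec R_\sigma$ over $Y(\tau)$. These identifications come from inclusions in $A[M]$, so they are compatible, and the schemes $\Spec R_\sigma$ glue to a family. The two constructions are mutually inverse.
\end{proof}

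\section{Rees modules and monomial frames} \label{sec-local}

In this section we work over a single cone $\sigma \in \Sigma$. We first compute with a given homogeneous basis, and then show how to find one.

\subsection{Free modules and their fibers}

Let $\BB$ be any vector space basis of $A$, and choose $m_b \in M$ for each $b \in \BB$. Define $\vv: A \to \cO_\sigma$ by \eqref{eq-adapted}, and put
\[
\hat{b} = b\chi^{-m_b}, \qquad R = \bigoplus_{b \in \BB} S_\sigma \hat{b} \ \subset\ A[M].
\]

\begin{proposition} \label{prop-rees}
For every rational cone $\tau \subset \sigma$, not necessarily a face, we have $S_\tau R = \cR_\tau(\vv)$. In particular $R = \cR_\sigma(\vv)$, and for $f \neq 0$ and $\rho \in \sigma$,
\begin{equation} \label{eq-recover}
\vv_\rho(f) = \max\{ \langle \rho, m \rangle \mid f\chi^{-m} \in S_\rho R \}.
\end{equation}
\end{proposition}

\begin{proof}
The $\hat{b}$ form a $\kk[M]$-basis of $A[M]$, and for $f = \sum c_b b$ we have
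\begin{equation} \label{eq-expand}
f\chi^{-m} = \sum c_b\, \chi^{m_b - m}\, \hat{b}.
\end{equation}
Hence $f\chi^{-m} \in S_\tau R$ if and only if $m_b \geq m$ on $\tau$ whenever $c_b \neq 0$, that is, if and only if $\vv(f) \geq m$ on $\tau$. Since $S_\tau R$ is $M$-graded, it equals $\cR_\tau(\vv)$. For \eqref{eq-recover} take $\tau = \Q_{\geq 0}\rho$. The maximum is attained at one of the $m_b$.
\end{proof}

\begin{proposition} \label{prop-fiber}
The module $R$ is a subring of $A[M]$ if and only if $\vv$ is a quasivaluation. In this case, for $\rho \in \sigma$, let $\phi_\rho: R \to \gr_\rho(A)$ be the linear map that sends $f\chi^{-m}$ to the class of $f$ in degree $\langle \rho, m \rangle$. Then $\phi_\rho$ induces an isomorphism of algebras $R|_{x_\rho} \cong \gr_\rho(A)$.
\end{proposition}

\begin{proof}
If $\vv$ is a quasivaluation, then $R = \cR_\sigma(\vv)$ contains $1$ and is closed under products. Conversely, if $R$ is a subring then so is each $S_\rho R$, and \eqref{eq-recover} gives $\vv(1) \geq 0$ and $\vv(fg) \geq \vv(f) + \vv(g)$. Taking $f = g = 1$ gives $\vv(1) = 0$. The other axioms follow from \eqref{eq-adapted}.

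The map $\phi_\rho$ is well defined because $R = \cR_\sigma(\vv)$, and it is multiplicative by the definition of the product in $\gr_\rho(A)$. It sends $\chi^u \in S_\sigma$ to the class of $1$ in degree $-\langle \rho, u \rangle$, which is the scalar $\chi^u(x_\rho)$. So it factors through $R|_{x_\rho}$. The images of the $\hat{b}$ form a basis of $R|_{x_\rho}$. They are sent to the $\bar{b}$, which form a basis of $\gr_\rho(A)$ by \eqref{eq-adapted}.
\end{proof}

\subsection{Monomial frames}

The next proposition supplies the monomial bases in one direction of the classification, and finite generation in the other.

\begin{proposition} \label{prop-frame}
Let $R$ be a model over $\sigma$, and let $\rho$ lie in the relative interior of $\sigma$. Suppose that the images of bihomogeneous elements $g_1, \ldots, g_d \in R$ generate the $\kk$-algebra $R|_{x_\rho}$. Then $R$ has an $S_\sigma$-basis consisting of monomials in the $g_i$. In particular, the $g_i$ generate $R$ as an $S_\sigma$-algebra.
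\end{proposition}

\begin{proof}
Fix $n$. A finitely generated flat module over a Noetherian ring is locally free, so $R_{[n]}$ is the module of sections of an equivariant vector bundle on $Y(\sigma)$. The monomials in the $g_i$ that lie in $R_{[n]}$ span its fiber at $x_\rho$. Choose $s_1, \ldots, s_r$ among them that give a basis of this fiber. The set $Z$ of points where $s_1, \ldots, s_r$ fail to give a basis is closed. It is $T_N$-stable because each $s_j$ is a $T_N$-eigenvector. Every orbit closure contains $x_\rho$ and $Z$ does not, so $Z$ is empty. Thus $s_1, \ldots, s_r$ is an $S_\sigma$-basis of $R_{[n]}$. Now take the union over all $n$.
\end{proof}

\section{Families as quasivaluations: proof of Theorem \ref{thm-main}} \label{sec-proof}

We now apply the three propositions on each chart. By Lemma \ref{lem-models}, we may regard a family as a collection of models.

\begin{proof}[Proof of Theorem \ref{thm-main}]
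\emph{From a quasivaluation to a family.} Let $\vv$ be as in the theorem, and put $R_\sigma = \cR_\sigma(\vv)$. Apply Propositions \ref{prop-rees} and \ref{prop-fiber} to a linear adapted basis on $\sigma$. They show that $R_\sigma$ is an $S_\sigma$-algebra, free on the $\hat{b}$, that $\kk[M]R_\sigma = A[M]$, and that \eqref{eq-glue} holds. Since $\vv$ is homogeneous, $R_\sigma$ is bigraded. Its degree $n$ part is a direct summand, hence flat. This part is finitely generated because it lies in the $S_\sigma$-span of the finitely many $\hat{b}$ for which $b$ occurs in the expansion of some element of $A_n$. So $R_\sigma$ is a model.

Take $\rho$ in the relative interior of $\sigma$. The algebra $R_\sigma|_{x_\rho} \cong \gr_\rho(A)$ is finitely generated, because $\vv$ has a finite Khovanskii basis. Lift finitely many generators to $R_\sigma$ and apply Proposition \ref{prop-frame} to the bihomogeneous components of the lifts. It follows that $R_\sigma$ is a finitely generated $S_\sigma$-algebra. Hence $(R_\sigma)$ is a toric flat family $\cX(\vv)$. Formula \eqref{eq-recover} recovers $\vv$ from $(R_\sigma)$, so $\vv \mapsto \cX(\vv)$ is injective.

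\smallskip
\emph{From a family to a quasivaluation.} Let $(R_\sigma)$ be any family. For each $\sigma$ choose finitely many nonzero bihomogeneous generators $a_i\chi^{-u_i}$ of the $S_\sigma$-algebra $R_\sigma$. Let $\cB \subset A$ be the finite set of all the $a_i$ so obtained, as $\sigma$ runs over $\Sigma$. By Proposition \ref{prop-frame}, $R_\sigma$ has an $S_\sigma$-basis of elements $b\chi^{-m_b}$, where each $b$ is a monomial in $\cB$. After localization these elements are a $\kk[M]$-basis of $A[M]$, so the $b$ form a basis $\BB_\sigma$ of $A$. In particular $\cB$ generates $A$.

Define $\vv^\sigma: A \to \cO_\sigma$ from this basis by \eqref{eq-adapted}. By Propositions \ref{prop-rees} and \ref{prop-fiber}, $\vv^\sigma$ is a quasivaluation and $R_\sigma = \cR_\sigma(\vv^\sigma)$. It is homogeneous because the elements of $\BB_\sigma$ are. If $\rho \in \sigma \cap \sigma'$, then $S_{\sigma \cap \sigma'} \subset S_\rho$, and \eqref{eq-glue} gives
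\[
S_\rho R_\sigma = S_\rho R_{\sigma \cap \sigma'} = S_\rho R_{\sigma'}.
\]
So $\vv^\sigma_\rho = \vv^{\sigma'}_\rho$ by \eqref{eq-recover}. The $\vv^\sigma$ therefore glue to a homogeneous quasivaluation $\vv: A \to \cO_\Sigma$ with linear adapted bases $\BB_\sigma$.

For any $\rho \in \sigma$, the surjection $\phi_\rho: R_\sigma \to \gr_\rho(A)$ sends $S_\sigma$ to $\kk$, and sends each generator $a_i\chi^{-u_i}$ to $\bar{a}_i$ or to $0$. Hence $\cB$ is a Khovanskii basis of $\vv$. The given family is $\cX(\vv)$, which proves surjectivity. By injectivity, every quasivaluation in the theorem arises from its own family by this construction, which proves (i).

\smallskip
\emph{The fibers.} By Proposition \ref{prop-fiber}, the fiber of $\cX(\vv)$ over $x_\rho$ is $\Spec \gr_\rho(A)$. We saw in Section \ref{subsec-toric} that integrality can be tested on these fibers, so (ii) follows from \eqref{eq-domain}.
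\end{proof}

\section{Examples from vector bundles and polynomial rings} \label{sec-examples}

We close with the case of vector bundles and two examples that explain the wording of the theorems. None of them is used in the proof.

\begin{example}[Toric vector bundles]
Let $\cA = \Sym(\cE)$, where $\cE$ is a toric vector bundle with fiber $E$ at $x_0$. The degree one elements of $\BB_\sigma$ form a basis $e_1, \ldots, e_r$ of $E$, and $R_\sigma$ is the polynomial ring $S_\sigma[\hat{e}_1, \ldots, \hat{e}_r]$. So $\vv$ is a valuation on $\Sym(E)$, and the set of all monomials in the $e_i$ is a linear adapted basis on $\sigma$. Conversely, suppose that a valuation on $\Sym(E)$ has a basis of this kind on every cone. Its Rees modules are then polynomial rings on generators of degree one, so $\cA = \Sym(\cA_1)$. This is the correspondence between bundles and valuations in \cite[Theorem 1.4]{KM}.
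\end{example}

\begin{example}[The role of homogeneity] \label{ex-homogeneous}
Let $A = \kk[x]$, $\sigma = \Q_{\geq 0}$ and $S_\sigma = \kk[t]$, and put $\vv_\rho = \rho \cdot \ord_{x=1}$. This valuation has Khovanskii basis $\{x-1\}$, and the powers of $x-1$ form a linear adapted basis. It is not homogeneous. Its Rees module $\kk[t, (x-1)t^{-1}]$ does not contain $t^{-1}$, so the grading of $A$ does not extend to it.
\end{example}

\begin{example}[The choice of Khovanskii basis]
Let $A = \kk[x,y,z]$, and let $\sigma = \Q_{\geq 0}^2$ with coordinates $\rho_1, \rho_2$. Let $\vv$ be the valuation adapted to the monomials in $x, y, z$ with
\[
\vv(x) = 2\rho_1, \qquad \vv(y) = \rho_1 + \rho_2, \qquad \vv(z) = 2\rho_2.
\]
The set $\cB = \{x, z, x+y, y+z\}$ is a Khovanskii basis. Indeed, $\bar{y}$ equals $\overline{x+y}$ if $\rho_1 > \rho_2$, equals $\overline{y+z}$ if $\rho_1 < \rho_2$, and equals $\overline{x+y} - \bar{x}$ if $\rho_1 = \rho_2$. However,
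\[
\vv(x+y) = \rho_1 + \min\{\rho_1, \rho_2\}, \qquad \vv(y+z) = \rho_2 + \min\{\rho_1, \rho_2\}.
\]
So the only monomials in $\cB$ with linear value are those in $x$ and $z$, and they do not span $A$. Thus part (i) of Theorem \ref{thm-main} does not hold for every Khovanskii basis. This is why the proof takes $\cB$ from generators of the rings $R_\sigma$.
\end{example}

\end{document}
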